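\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}

\begin{document}
\title[On the exponent of a finite group]{On the exponent of a finite group admitting a fixed-point-free elementary abelian group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $A$ act on a finite group $G$. Suppose that $C_G(V)=1$ for an elementary abelian $q$-subgroup $V$ of $A$ and that $C_G(\alpha)$ has exponent $e$ for some $\alpha\in A$. We determine exactly when this bounds the exponent of $G$ in terms of $|A|$ and $e$ in two situations. In the first, $V$ is normal, $\alpha$ is an involution and $|G|$ is odd. In the second, $|V|=q^2$, the element $\alpha$ is arbitrary and the action is coprime. This extends the theorems of Romano and Shumyatsky on $S_4$ and of Shumyatsky on $A_4$ to all primes $q$.
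\end{abstract}
\maketitle

\section{Introduction}

When a group $A$ acts on a finite group $G$, we write $C_G(X)$ for the subgroup of fixed points of $X\subseteq A$. Khukhro and Shumyatsky \cite{KS} found that the exponents of such subgroups can control the exponent of $G$. Their theorem concerns the centralizers of all nontrivial elements of a non-cyclic abelian group acting coprimely. Later results need fewer centralizers. If a Frobenius group $FH$ with cyclic kernel $F$ acts so that $C_G(F)=1$, then the exponent of $G$ is bounded in terms of $|FH|$ and the exponent of $C_G(H)$ \cite{KMS}. There is a similar theorem for dihedral groups \cite{S3}.

In the last two results the fixed-point-free group is cyclic, so the associated Lie algebras are soluble by Kreknin's theorem \cite{Kr}. This fails for non-cyclic groups: the elementary abelian group of order $q^2$ acts on $\mathfrak{sl}_q$ without fixed points. As far as we know, the difficulty has been overcome only for the four-group, in the following two theorems.

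\begin{theorem}[Shumyatsky \cite{S2}]\label{a4}
Let $A_4$ act coprimely on a finite group $G$. If the four-subgroup acts fixed-point-freely and the centralizer of an element of order $3$ has exponent $e$, then $G$ has $e$-bounded exponent.
\end{theorem}

\begin{theorem}[Romano and Shumyatsky \cite{RS}]\label{s4}
Let $S_4$ act on a finite group $G$. If the normal four-subgroup acts fixed-point-freely and the centralizer of a transposition has exponent $e$, then $G$ has $e$-bounded exponent.
\end{theorem}

Romano and Shumyatsky asked whether there are similar results for elementary abelian groups of odd order. Our first theorem extends Theorem \ref{s4} to every prime, every rank and every ambient group. As usual, $[A,\alpha]$ is the normal subgroup generated by all commutators $[a,\alpha]$.

\begin{theorem}\label{main1}
Let $V$ be a normal elementary abelian subgroup of a finite group $A$, and let $\alpha\in A$ be an involution such that $[A,\alpha]$ contains $V$ or $\alpha$. Suppose that $A$ acts on a finite group $G$ of odd order so that $C_G(V)=1$ and $C_G(\alpha)$ has exponent $e$. Then the exponent of $G$ is $(|A|,e)$-bounded.
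\end{theorem}

The condition on $[A,\alpha]$ holds, for instance, whenever $V$ is a minimal normal subgroup not centralized by $\alpha$. If $V$ is a $2$-group, then $|G|$ is automatically odd, so Theorem \ref{s4} is a special case.

When $V$ has rank two, we can allow $\alpha$ to have any order and need not assume that $V$ is normal.

\begin{theorem}\label{main2}
Let $q$ be a prime, $V$ a non-cyclic subgroup of order $q^2$ of a finite group $A$, and $\alpha\in A$. Assume that every irreducible complex representation of $A$ has a nonzero vector fixed by $V$ or by $\alpha$. Suppose that $A$ acts coprimely on a finite group $G$ so that $C_G(V)=1$ and $C_G(\alpha)$ has exponent $e$. Then the exponent of $G$ is $(|A|,e)$-bounded.
\end{theorem}

In both theorems the condition on the triple $(A,V,\alpha)$ is necessary, as we show in Section 5. Theorem \ref{main1} is derived from the next result, in which $V^*=\mathrm{Hom}(V,\mathbb Z/q\mathbb Z)$.

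\begin{theorem}\label{main3}
Let $V$ be a normal elementary abelian $q$-subgroup of a finite group $A$ acting on a finite group $G$ with $C_G(V)=1$. Suppose that every nonzero $\chi\in V^*$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The exponent of $C_G(\ker\chi)$ divides $e$.
\item[(b)] There is $\alpha\in A$ of order coprime to $|G|$ such that the exponent of $C_G(\alpha)$ divides $e$, and the $\langle\alpha\rangle$-orbit of $\chi$ has length $|\alpha|$ and generates a group of order at most $q^2$.
\end{enumerate}
Then the exponent of $G$ is $(|A|,e)$-bounded.
\end{theorem}

\begin{corollary}\label{frob}
Let $FH$ be a Frobenius group whose kernel $F$ is an elementary abelian $q$-group and whose complement $H$ is cyclic. Assume that $|F|=q^2$ or $|H|\in\{3,4,6\}$. If $FH$ acts coprimely on a finite group $G$ so that $C_G(F)=1$ and $C_G(H)$ has exponent $e$, then the exponent of $G$ is $(|FH|,e)$-bounded.
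\end{corollary}

Theorem \ref{a4} is the smallest non-metacyclic case of the corollary. We do not settle the case of an arbitrary Frobenius group. Nor do we extend the theorem of \cite{RS} on $D_8$ and the exponent of $G'$.

The arguments of \cite{RS} rest on identities special to Lie algebras graded by the four-group. In their place we show that the weights of certain nilpotent subalgebras give rise to bilinear forms of bounded rank. This supplies enough finite-dimensionality for an argument of Kreknin's type. The passage from Lie algebras back to groups uses the theorems of Zelmanov and Lazard, as in \cite{KS}. Peng and Yang \cite{PY} recently treated another exponent problem by a different reduction to finite dimensions; we do not use their results.

A quantity is called $(a,b,\dots)$-bounded if it has an upper bound depending only on $a,b,\dots$.

\section{A criterion of ad-nilpotency for Lie algebras}

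In this section $p\ne q$ are primes, $K$ is an uncountable algebraically closed field of characteristic $p$, and ``bounded'' means $(p,q)$-bounded. Let $F$ be the elementary abelian group of order $q^2$, and let
$$L=\bigoplus_{\chi\in F}L_\chi,\qquad L_0=0,$$
be an $F$-graded Lie $K$-algebra of at most countable dimension. Its derived series is denoted by $L^{(k)}$. The group $\widehat F=\mathrm{Hom}(F,K^\times)$ acts on $L$. The \emph{core} of a subspace is the intersection of its $\widehat F$-conjugates, which is the largest graded subspace it contains.

Modules are right modules, and for elements of $L$ we abbreviate $[z,x_1,\dots,x_m]$ to $zx_1\cdots x_m$. An element $x$ is \emph{locally ad-nilpotent} if every $z\in L$ satisfies $zx^m=0$ for some $m$.

We call an automorphism $\alpha$ of $L$ \emph{$e$-nil} if, for every $k\ge0$, the subalgebra $C_{L^{(k)}}(\alpha)$ is spanned by a set that is closed under commutation and consists of elements $x$ with $Lx^e=0$. It is not assumed that $\alpha$ respects the grading. The aim of the section is the following result.

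\begin{proposition}\label{lie}
If $L$ has an $e$-nil automorphism of finite order coprime to $p$, then for some $k$ all homogeneous elements of $L^{(k)}$ are locally ad-nilpotent.
\end{proposition}

Since $K$ is uncountable, two standard facts are available in countable dimension. Endomorphisms of a simple module are scalars (Schur's lemma). An element of a commutative algebra that is killed by all homomorphisms to $K$ is nilpotent (the Nullstellensatz).

Fix a subgroup $B\le F$ of order $q$ and an identification of $F/B$ with $\mathbb Z/q\mathbb Z$. Let $M_k$ be the sum of the $L_\chi$ over the coset $k$, and put $\fh=M_0$. By Higman's theorem \cite{H}, $\fh$ is nilpotent of class at most $c$, where $c\geq1$ depends only on $q$. Let $P$ be the least power of $p$ with $P>c$.

Let $\fa$ be a subalgebra of $\fh$. The elements $h^P$, $h\in\fa$, generate a central subalgebra $Z$ of the universal enveloping algebra $U(\fa)$. So on a simple $\fa$-module each $h^P$ acts as a scalar $\theta(h)^P$. Following Zassenhaus, we call the function $\theta$ the \emph{weight} of this module. It need not be linear. The weights of an arbitrary module are those of its simple subquotients.

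\begin{lemma}\label{weights}
\begin{enumerate}
\item An ideal of $\fa$ acts trivially on a simple module of weight $\theta$ if and only if $\theta$ vanishes on it. In particular, if $\theta$ vanishes on $\gamma_{j+1}(\fa)$, then $\gamma_j(\fa)$ acts by scalars and $\theta$ is linear on $\gamma_j(\fa)$.
\item Let $z$ be an element of a finitely generated $\fa$-module $N$, and let $\zeta\colon Z\to K$ be a homomorphism vanishing on $\mathrm{Ann}_Z(z)$. Then $N$ has a simple quotient on which $Z$ acts by $\zeta$. Hence every weight of a module is the weight of a simple quotient of each sufficiently large finitely generated submodule.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonzero ideal of the image of $\fa$ meets the centre of that image, and the centre consists of scalars.

(2) Put $\mathfrak m=\ker\zeta$. It suffices to show that $N\mathfrak m\ne N$. Every finite subset of $U(\fa)$ lies in $U(\fb)Z$ for some finite-dimensional subalgebra $\fb$, and $U(\fb)Z$ is a finitely generated $Z$-module. If $N\mathfrak m=N$, we therefore obtain a finitely generated $Z$-submodule $N_1$ with $z\in N_1=N_1\mathfrak m$. By Nakayama's lemma an element of $1+\mathfrak m$ kills $z$, a contradiction.
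\end{proof}

A \emph{pair} over $\fa$ consists of $\fa$-submodules $X\le M_1$ and $Y\le M_{-1}$ with $[X,Y]\le\fa$. It is \emph{graded} if $X$, $Y$ and $\fa$ are graded. For $z\in L$, $x_i\in X$ and $y_1\in Y$, put $h_i=[x_i,y_1]$. Then
\begin{equation}\label{move}
\begin{split}
zx_1\cdots x_my_1={}&zy_1x_1\cdots x_m+\sum_i zh_ix_1\cdots\widehat{x_i}\cdots x_m\\
&+\sum_{l<i}zx_1\cdots[x_l,h_i]\cdots\widehat{x_i}\cdots x_m,
\end{split}
\end{equation}
where a hat marks an omitted factor. Accordingly we define $S=S(x_1,\dots,x_m;y_1,\dots,y_m)\in U(\fa)$ to be $1$ if $m=0$, and otherwise
\begin{equation*}
\begin{split}
S={}&\sum_i h_iS(x_1,\dots,\widehat{x_i},\dots,x_m;y_2,\dots,y_m)\\
&+\sum_{l<i}S(x_1,\dots,[x_l,h_i],\dots,\widehat{x_i},\dots,x_m;y_2,\dots,y_m).
\end{split}
\end{equation*}
This is the usual construction of the Shapovalov form \cite{Sha}.

\begin{lemma}\label{expand}
\begin{enumerate}
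\item The difference $S-[x_1,y_1]\cdots[x_m,y_m]$ is a sum of multilinear terms $a[x_ir,y_j]b$ with $i<j$. Here $a,b,r$ are products of at most $m$ elements of $\fa$ not involving $x_i$ or $y_j$.
\item If $z\in M_k$, then $zx_1\cdots x_my_1\cdots y_m-zS\in[M_{k-1},M_1]$.
\item If $z\in X$, this difference is a sum of multilinear terms lying in $\sum_i x_iU(\fa)$. Each term involves $z$ and some $y_j$ only through a commutator $[zr,y_j]$, where $r$ is a product of at most $m$ elements of $\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$. In (1), the summand in which $y_1$ is bracketed with $x_1$ is covered by the induction hypothesis. In every other summand $x_1$, possibly multiplied by elements of $\fa$, stays in first place until it is bracketed with some $y_j$, $j>1$. This produces a factor $[x_1r,y_j]$.

For (2) and (3) it is enough, by \eqref{move}, to consider the term $zy_1x_1\cdots x_my_2\cdots y_m$. By \eqref{move} we have $LX^sY\subseteq LX^{s-1}$, so this term lies in $[L,X]$. This gives (2). For (3), note that $zy_1x_1=-x_1[z,y_1]\in x_1U(\fa)$ and apply the induction hypothesis to this element.
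\end{proof}

Call an $\fa$-module \emph{$S$-trivial} for the pair $(X,Y)$ if, for some $m$ with $1\le m<q$, it is annihilated by all $S(x_1,\dots,x_m;y_1,\dots,y_m)$.

Suppose that the pair is graded and $W$ is a simple $\fa$-module of weight $\theta\neq0$. Apply Lemma \ref{weights}(1) to the last $\gamma_j(\fa)$ on which $\theta$ is nonzero. This gives a homogeneous $h\in\fa$ with $\theta(h)\ne0$. The central element $D=h^P$ acts on $W$ as a nonzero scalar, and its degree generates $B$. Since $L_0=0$, for $1\le k<q$ and homogeneous $z\in M_k$, $x_i\in M_1$ we have
\begin{equation}\label{zero}
zD^sx_1\cdots x_{q-k}=0
\end{equation}
for some $s<q$ depending only on the degrees of these elements. Combining \eqref{zero} with parts (2) and (3) of Lemma \ref{expand}, we obtain the next lemma.

\begin{lemma}\label{triv}
Let $W$ be a simple module of nonzero weight.
\begin{enumerate}
\item If $W$ is an $\fh$-subquotient of $M_k/[M_{k-1},M_1]$, where $2\le k<q$, then $W$ is $S$-trivial for $(M_1,M_{-1})$.
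\item Let $(X,Y)$ be a graded pair, $W$ a quotient of $X$, and $X^*$ the core of the kernel. Then $W$ is $S$-trivial for $(X^*,Y)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{growth}
Let $R$ be a quotient of $U(\fa)$ in which, for every $s$, any $s$ elements of $\fa$ generate a subalgebra of dimension at most $(s+1)^n$. Then $R$ has a nilpotent ideal whose codimension and nilpotency index are $(c,n)$-bounded.
\end{lemma}

\begin{proof}
Let $\fb$ be a finite-dimensional subalgebra of $\fa$, and $W$ a simple module over the subalgebra of $R$ generated by $\fb$. Choose a full flag of ideals $\fb_i=\fb_{i-1}+Kb_i$ of $\fb$ and a chain $W_0\le W_1\le\dots\le W$ in which $W_i$ is a simple $\fb_i$-module. Then $\dim W_0=1$ and $W_i=W_{i-1}K[b_i]$. If $W_i\ne W_{i-1}$, multiplication by $b_i$ embeds $W_{i-1}$ in $W_i/W_{i-1}$. If this happens for $d$ indices, then $2^d\le\dim W\le(d+1)^n$. Thus $\dim W$ is $n$-bounded.

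The $P$th powers of the weights of these modules are polynomial functions on $\fb$, so some element of $\fb$ separates the weights. Hence there are at most $2^n$ weights. By Lemma \ref{weights}(1), the largest ideal $\fn(\fb)$ of $\fb$ acting nilpotently in $R$ has $n$-bounded codimension.

If $\fb\le\fb'$, then $\fn(\fb')\cap\fb\le\fn(\fb)$. Choose $\fb$ for which the codimension is maximal. The ideals $\fn(\fb')$ with $\fb'\ge\fb$ then form a directed family. Its union $\fn$ is an ideal of $\fa$ of $n$-bounded codimension, and $h^{2^n}=0$ in $R$ for all $h\in\fn$. By the Poincar\'e--Birkhoff--Witt theorem, $R/R\fn$ has $n$-bounded dimension.

It remains to find an $n$-bounded $N$ with $\gamma_i(\fn)^N\subseteq R\gamma_{i+1}(\fn)$ for all $i$. Work modulo $R\gamma_{i+1}(\fn)$, so that the elements of $\gamma_i(\fn)$ commute, and suppose that $h_1\cdots h_N\ne0$. Take the largest nonzero monomial in $h_1,\dots,h_N$ in the degree-lexicographic order. It involves $s\ge N/2^n$ variables. Its divisors are linearly independent, as one sees on multiplying a linear relation by the cofactor of its smallest term. So $2^s\le(s+1)^n$, which bounds $N$.
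\end{proof}

\begin{lemma}\label{key}
Let $(X,Y)$ be a pair over $\fa$ and $W$ a simple $\fa$-module. Assume that either
\begin{enumerate}
\item[(i)] $W$ is $S$-trivial for $(X,Y)$, or
\item[(ii)] $(X,Y)=(M_1,M_{-1})$, $\fa=\fh$, and $W$ is a subquotient of $M_1$ of nonzero weight.
\end{enumerate}
Suppose that the ideal $[X,Y]\fa^{\ell}$ of $\fa$ acts trivially on $W$, where $1\le \ell\le c$. Let $X^\circ$ consist of all $x\in X$ for which the subspace $[x,Y]\fa^{\ell-1}$ of $\fa$ acts trivially on $W$. Then the algebra induced by $U(\fa)$ on $X/X^\circ$ has a nilpotent ideal of bounded codimension and bounded nilpotency index.
\end{lemma}

\begin{proof}
If $t$ is a product of $\ell-1$ elements of $\fa$, the commutator $[x,y]t$ acts on $W$ as a scalar $\lambda_t(x,y)$, and
\begin{equation}\label{inv}
\lambda_t(xh,y)=-\lambda_t(x,yh)\qquad(h\in\fa).
\end{equation}
The common left radical of these forms is $X^\circ$. Let $Y^\circ$ be their common right radical. Both are submodules.

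In case (i) put $X_0=W$ and take $m$ from the definition of $S$-triviality. In case (ii) let $X_0$ be a submodule of $M_1$ mapping onto $W$, and put $m=q-1$. Write $\bar x_0$ for the image of $x_0\in X_0$ in $W$. We consider $W$-valued linear maps on $X_0\otimes(X\otimes Y)^{\otimes m}$, with variables $x_0,x_1,y_1,\dots,x_m,y_m$.

Let $0\le i<j\le m$ and $g\in\widehat F$. Call such a map \emph{$(i,j,g)$-linked of length $d$} if, whenever all variables except $x_i,y_j$ are fixed, it is a sum of maps $\psi([x_i^gr,y_j])$. Here $\psi\colon\fa\to W$ is linear and $r$ is a product of at most $d$ elements of $\fa$. In case (i) we allow only $i\ge1$ and $g=1$.

\emph{Step 1. The map $\Psi=\bar x_0[x_1,y_1]\cdots[x_m,y_m]$ is a sum of linked maps of bounded length.}
By Lemma \ref{expand}(1) it suffices to prove this for the map $\bar x_0S$, which is zero in case (i). In case (ii), extend $X_0\to W$ to a linear map $M_1\to W$. For homogeneous $x_0,\dots,x_m\in M_1$, equation \eqref{zero} and Lemma \ref{expand}(3) express $x_0D^sS$ as a sum of terms, each involving $x_0$ and some $y_j$ only through $[x_0D^sr,y_j]$. Multiplying by $D^{q-s}$ gives such an expression for $x_0SD^q$. For arbitrary $x_0,\dots,x_m$ we sum over their homogeneous components. The projections of $x_0$ onto these components are fixed linear combinations of the $x_0^g$, and $D$ acts on $W$ as a nonzero scalar. The claim follows.

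\emph{Step 2. Annihilating the linked maps.}
Multiplying one variable by $h\in\fa$ turns an $(i,j,g)$-linked map of length $d$ into one of length $d+1$. For the variable $y_j$ this follows from $[x,yh]=[x,y]h-[xh,y]$.

Let $\Delta_{ij}^g(h)$ be the sum of two operators: multiplication of $x_i$ by $h^{g^{-1}}$ and multiplication of $y_j$ by $h$. It turns $\psi([x_i^gr,y_j])$ into
$$\psi([x_i^gr,y_j]h)+\psi([x_i^g(hr-rh),y_j]).$$
As $\fa$ has class at most $c$, any product of $c(d+1)$ operators $\Delta_{ij}^g(h)$ annihilates every $(i,j,g)$-linked map of length $d$.

Let $E$ be the operator by which $t_i$ acts on the $i$th factor $X\otimes Y$ for every $i$, where $t_1,\dots,t_m$ are products of $\ell-1$ elements of $\fa$. For $0\le k\le m$ put
$$\Phi_k=\lambda_{t_1}(x_1,y_1)\cdots\lambda_{t_k}(x_k,y_k)\,\bar x_0.$$
Then $\Psi(wE)=\Phi_m(w)$ for every tensor $w$.

Let $T_j$ be a product containing, for each allowed $(i,g)$, one block of consecutive factors $\Delta_{ij}^g(h)$, all the $h$ being independent variables. Choose the lengths of the blocks in $T_m\cdots T_1E$ from right to left. Each block is made long enough to annihilate the corresponding linked maps after the operators to its right have been absorbed into them. All these lengths are bounded, and by Step 1
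$$\Phi_m(wT_m\cdots T_1)=0\quad\text{identically.}$$

\emph{Step 3.}
Let $k$ be least such that $\Phi_k(wT_k\cdots T_1)$ vanishes for all $w\in X_0\otimes(X\otimes Y)^{\otimes k}$, all $t_i$ and all values of the variables $h$. Then $k\ge1$. Fix $w_0$, $t_1,\dots,t_{k-1}$ and values of the variables in $T_{k-1},\dots,T_1$ such that $\Phi_{k-1}(w_0T_{k-1}\cdots T_1)\ne0$.

Substitute $w=w_0\otimes x\otimes y$ and expand $T_k$, whose variables we call $h_1,\dots,h_n$. The result is a linear relation among the scalars $\lambda_t(x,yh_I)$, where $h_I$ runs over the ordered subproducts of $h_1\cdots h_n$. The coefficients lie in $W$ and do not depend on $x,y,t$. The coefficient of the full product is nonzero.

After applying a suitable linear functional on $W$, we find that $h_1\cdots h_n$ acts on $Y/Y^\circ$ as a linear combination of its proper subproducts. So any $s$ elements of $\fa$ generate an algebra of dimension at most $(s+1)^n$ on $Y/Y^\circ$. By \eqref{inv} the same holds on $X/X^\circ$, and Lemma \ref{growth} applies.
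\end{proof}

In the situation of Lemma \ref{key}, the Jacobson radical of the induced algebra also has bounded codimension and bounded nilpotency index. In particular, $X/X^\circ$ has boundedly many isomorphism types of simple subquotients, all of bounded dimension.

\begin{lemma}\label{findim}
Let $(X,Y)$ be a pair over $\fa$ and $W$ a simple $\fa$-module of finite dimension $d$. Assume that either $W$ is $S$-trivial for $(X,Y)$, or the pair is graded and $W$ is a subquotient of $X$. Then the submodule $X_W=\{x\in X: W[x,Y]=0\}$ has $(p,q,d)$-bounded codimension in $X$.
\end{lemma}

\begin{proof}
In this proof bounds may depend on $d$. Suppose first that $W$ is $S$-trivial, and put $\bar X=X/X_W$. We use induction on the least $\ell$ such that $[X,Y]\fa^\ell$ acts trivially on $W$. If $\ell=0$, then $\bar X=0$. Otherwise the induction hypothesis applies to the pair $(X^\circ,Y)$. Hence Lemma \ref{key} provides an ideal $J$ of bounded codimension in $U(\fa)$ and a bounded $n$ such that $\bar XJ^n$ has bounded dimension.

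It is enough to show that a submodule $N\le\bar X$ has bounded dimension whenever $NJ$ does. Note that all cyclic submodules of such an $N$ have bounded dimension. For the pairing $\bar X\times Y\to\mathrm{End}(W)$, the orthogonal complement of an $s$-dimensional subspace of $\bar X$ has codimension at most $d^2s$ in $Y$. Its own orthogonal complement in $\bar X$ has dimension at most $d^4s$.

So if $\dim N$ is large enough, we can add cyclic submodules one at a time to obtain a chain $0=N_0<N_1<\dots<N_m$ in $N$ such that every $[N_i,N_{i-1}^\perp]$ acts nontrivially on $W$. These are ideals of the image of $\fa$ in $\mathrm{End}(W)$, whence
$$W[N_1,N_0^\perp]\cdots[N_m,N_{m-1}^\perp]=W.$$
Now let $x_i$ map into $N_i$ and let $y_i\in N_{i-1}^\perp$. By Lemma \ref{expand}(1), the product $[x_1,y_1]\cdots[x_m,y_m]$ acts on $W$ as $S$ does, that is, as zero. This contradiction settles the first case.

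In the second case we may assume that $W$ has nonzero weight. Let $X_1$ be any sufficiently large finitely generated graded submodule of $X$. By Lemma \ref{weights}, it has a simple quotient $W_1$ with the same weight as $W$, and hence with the same kernel in $\fa$. Thus $\dim W_1\le P^{d^2}$, and the core $X_1^*$ of the kernel of $X_1\to W_1$ has bounded codimension in $X_1$. By Lemma \ref{triv}(2), the first case applies to $(X_1^*,Y)$ and $W_1$. Hence $X_1\cap X_W$ has bounded codimension in $X_1$, and the bound does not depend on $X_1$.
\end{proof}

To deal with infinite-dimensional modules we need one observation. Suppose that a weight $\theta$ vanishes on $\gamma_{j+1}(\fa)$, where $j\ge2$, and let $t\in\gamma_{j-1}(\fa)$. Then
\begin{equation}\label{two}
\theta([xt,y])=\theta([x,yt])=0\quad\text{implies}\quad\theta([x,y]t)=0.
\end{equation}
Indeed, a scalar operator that is a sum of two nilpotent operators is zero.

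\begin{lemma}\label{small}
Let $(X,Y)$ be a graded pair over $\fa$, and let $\theta$ be the weight of an $S$-trivial simple module $W$. Then $X$ and $Y$ have subspaces of bounded codimension on which $\theta([x,y])=0$ identically.
\end{lemma}

\begin{proof}
Call a pair \emph{small} if it satisfies the conclusion. We use induction on $j\le c$ such that $\theta$ vanishes on $\gamma_{j+1}(\fa)$. If $j=1$, then $\dim W=1$ and Lemma \ref{findim} applies.

Let $j\ge2$, and define $X^\circ$ as in Lemma \ref{key} with $\ell=j$. Apply the second case of Lemma \ref{findim} to each type of simple subquotient of $X/X^\circ$. Let $X_0$ be the core of the intersection of the resulting submodules. It has bounded codimension in $X$, and the graded ideal $\fb=[X_0,Y]$ acts trivially on all these subquotients. Hence $X\fb^n\le X^\circ$ for a bounded $n$.

For $t\in\gamma_{j-1}(\fb)$ consider the $\fa$-invariant bilinear form $\omega_t(x,y)=\theta([x,y]t)$. Suppose that all $\omega_t$ vanish on a pair of graded submodules $X'\le X_0$ and $Y'\le Y$. Then $\theta$ vanishes on $\gamma_j([X',Y'])$. So $(X',Y')$ is small, by the induction hypothesis applied to this pair over $[X',Y']$ and to a simple subquotient of the restriction of $W$.

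Put $X_a=X_0\fb^a$ and $Y_b=Y\fb^b$. By invariance, all $\omega_t$ vanish on $(X_a,Y_b)$ if $a+b\ge n$, so these pairs are small. Now suppose that $(X_{a+1},Y_b)$ and $(X_a,Y_{b+1})$ are small. By \eqref{two}, every $\omega_t$ has bounded rank on $X_a\times Y_b$.

Choose $t_0$ for which this rank is maximal. As in \cite{Fl}, every $\omega_t$ vanishes on the product of the left and right radicals of $\omega_{t_0}$, since otherwise $\omega_{t_0}+\varepsilon\omega_t$ would have larger rank for some $\varepsilon\in K$. The cores of these radicals are submodules of bounded codimension, and they form a small pair by the preceding paragraph. Hence $(X_a,Y_b)$ is small. Downward induction on $a+b$ shows that $(X_0,Y)$ is small, and therefore so is $(X,Y)$.
\end{proof}

The \emph{rank} of a linear functional $\lambda$ on $L$ will mean the rank of the bilinear form $\lambda([x,y])$.

\begin{lemma}\label{rank}
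Suppose that all weights of the $\fh$-module $L$ vanish on $\gamma_{j+1}(\fh)$, where $1\le j\le c$. Let $t\in\gamma_{j-1}(\fh)$ if $j\ge2$, and let $t$ be the identity operator if $j=1$. For a weight $\theta$ of $L$, define a linear functional $\lambda_\theta$ on $L$ by $\lambda_\theta(h)=\theta(ht)$ for $h\in\fh$ and $\lambda_\theta(M_k)=0$ for $k\ne0$. Then $\lambda_\theta$ has bounded rank.
\end{lemma}

\begin{proof}
The form vanishes on $\fh\times\fh$, and the identification of $F/B$ with $\mathbb Z/q\mathbb Z$ was arbitrary. So it suffices to bound the rank $\rho(\theta)$ of the form on $M_1\times M_{-1}$. We may assume that $\theta\ne0$. Then $\theta$ is a weight of $M_k$ for some $k$ with $1\le k<q$, and we use induction on $k$.

Let $k=1$, and let $X_1$ be a sufficiently large finitely generated graded submodule of $M_1$. It has a simple quotient of weight $\theta$. Let $X_1^*$ be the core of the kernel. By Lemma \ref{triv}(2), Lemma \ref{small} and \eqref{two}, the form has bounded rank on $X_1^*\times M_{-1}$. Let $X^\circ$ be given by case (ii) of Lemma \ref{key} with $\ell=j$. It lies in the left radical of our form. The module $X_1/(X_1^*+(X_1\cap X^\circ))$ has length at most $q^2$, and its composition factors have bounded dimension. Hence the rank on $X_1\times M_{-1}$ is bounded independently of $X_1$, and $\rho(\theta)$ is bounded.

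Let $k\ge2$. If $\theta$ is a weight of $M_k/[M_{k-1},M_1]$, we use Lemma \ref{triv}(1), Lemma \ref{small} and \eqref{two}. Otherwise $\theta$ is a weight of $M_{k-1}\otimes M_1$. Let $r$ bound $\rho$ on the weights of both factors. For $x_a\in M_1$ and $y_b\in M_{-1}$, where $1\le a,b\le2r+1$, put
$$\delta=\det\bigl(([x_a,y_b]t)^P\bigr)\in Z.$$
Take $z\in M_{k-1}$ and $z'\in M_1$. The action of $Z$ on $z\otimes z'$ factors through the homomorphism
$$Z\to C=Z/\mathrm{Ann}_Z(z)\otimes Z/\mathrm{Ann}_Z(z'),\qquad h^P\mapsto h^P\otimes1+1\otimes h^P.$$
By Lemma \ref{weights}(2), every homomorphism $C\to K$ comes from weights $\theta'$ of $M_{k-1}$ and $\theta''$ of $M_1$. It sends $\delta$ to
$$\det\bigl((\lambda_{\theta'}+\lambda_{\theta''})([x_a,y_b])\bigr)^P=0.$$
By the Nullstellensatz, $\delta$ acts locally nilpotently on $M_{k-1}\otimes M_1$. Hence $\det(\lambda_\theta([x_a,y_b]))=0$, that is, $\rho(\theta)\le2r$.
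\end{proof}

The automorphism enters only in the next lemma. The second half of its proof adapts Kreknin's argument \cite{Kr}. A version of that argument in which the fixed points act nilpotently was given by Shumyatsky \cite{S1}.

\begin{lemma}\label{krek}
Let $\alpha$ be an $e$-nil automorphism of $L$ with $\alpha^n=1$, where $p\nmid n$. Then every functional $\lambda$ of rank at most $r$ vanishes on $L^{(k)}$ for some $(e,n,r)$-bounded $k$.
\end{lemma}

\begin{proof}
Here ``bounded'' means $(e,n,r)$-bounded. Put $C=C_L(\alpha)$. In the dual module $L^*$, the rank of $\mu$ equals both $\dim\mu L$ and the codimension of the annihilator of $\mu$ in $L$. The identity $\mu yx=\mu xy+\mu[y,x]$ shows that the rank of $\mu y$ is at most twice that of $\mu$.

Let $N\le L^*$ be spanned by boundedly many functionals of bounded rank. Then $N+NL$ has the same property. So does $NU(C)$. Indeed, $C$ is spanned, modulo the annihilator of $N$, by boundedly many elements $a_1,\dots,a_s$ with $La_i^e=0$. Hence $NU(C)=\sum Na_1^{i_1}\cdots a_s^{i_s}$, with all exponents less than $e$.

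Starting from the $\alpha$-orbit of $\lambda$, we thus construct $\alpha$-invariant $C$-submodules $N_0\le N_1\le\dots\le N_{n^2}$ of bounded dimension, with $\lambda\in N_0$ and $N_iL\le N_{i+1}$. Let $Q_i=N_i^\perp\le L$. Then $[Q_{i+1},L]\le Q_i$. By Jacobson's theorem on weakly closed sets \cite[Chapter II]{J}, $C$ acts nilpotently on each $L/Q_i$.

For some bounded $k$, the subalgebra $E=L^{(k)}$ satisfies $E\le E'+Q_{n^2}$. We show that $E\le Q_0$. Write $E=E_1\oplus\dots\oplus E_n$, where $\alpha$ acts on $E_i$ as the $i$th power of a fixed primitive $n$th root of unity. Thus $E_n\le C$. Let $R_s$ be the subalgebra generated by $E_s,\dots,E_n$, so that $E=R_1$.

Suppose that $E\le R_s+Q_u$, where $s<n$ and $s\le u\le n^2$. Then
$$E\le R_s'+Q_{u-1}\le\sum_{j\ge s}[E,E_j]+Q_{u-1}.$$
If $i\le s\le j$, $1\le l\le n$ and $l+j\equiv i\pmod n$, then $l+j=i+n$. So either $\{l,j\}=\{i,n\}$, or both $l$ and $j$ exceed $i$. Therefore
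$$E_i\le[E_i,E_n]+\sum_{l,j>i}[E_l,E_j]+Q_{u-1}\qquad(i\le s).$$
Assume that $E_l\le R_{s+1}+Q_v$ for all $l>i$, where $1\le v\le u$. Then $E_i\le[E_i,E_n]+R_{s+1}+Q_{v-1}$. Since $E_n$ acts nilpotently on $L/(R_{s+1}+Q_{v-1})$, we get $E_i\le R_{s+1}+Q_{v-1}$. Taking $i=s,\dots,1$ in turn gives $E\le R_{s+1}+Q_{u-s}$.

Starting with $s=1$ and $u=n^2$, we arrive at $E\le E_n+Q_1$. Then $E\le[E_n,E_n]+Q_0$. Since $E_n$ acts nilpotently on $L/Q_0$, it follows that $E\le Q_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lie}]
There are finitely many choices of $B$. So it suffices to find $k$ such that $\fh\cap L^{(k)}$ consists of locally ad-nilpotent elements.

Suppose that $\gamma_{j+1}(\fh)$ consists of such elements for some $j\ge1$, as it does for $j=c$. Then Lemmas \ref{rank} and \ref{krek} give $k$, independent of $\theta$ and $t$, such that every weight $\theta$ of $L$ vanishes on $\gamma_j(\fh\cap L^{(k)})$. By Lemma \ref{weights}(2) and the Nullstellensatz, every element of $\gamma_j(\fh\cap L^{(k)})$ is locally ad-nilpotent.

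An element of an ideal that is locally ad-nilpotent on the ideal is locally ad-nilpotent on $L$. We may therefore replace $L$ by $L^{(k)}$ and $j$ by $j-1$. After $c$ such steps the proof is complete.
\end{proof}

\section{Associating a Lie algebra to a pro-$p$ group}

This section collects known tools and a routine reduction. Let $\Gamma$ be a finitely generated pro-$p$ group with Zassenhaus filtration $D_i=\prod_{jp^k\ge i}\gamma_j(\Gamma)^{p^k}$. Commutators and $p$th powers make
$$DL(\Gamma)=\bigoplus_i D_i/D_{i+1}$$
a restricted Lie algebra over $\mathbb F_p$ \cite[Chapter 12]{DDMS}. The Lie subalgebra generated by $D_1/D_2$ is denoted by $L_p(\Gamma)$. The field $K$ is as in Section 2. An element $x$ of a restricted Lie algebra is \emph{$p$-nilpotent} if $x^{[p^s]}=0$ for some $s$.

We use freely the fact that, in a coprime action, fixed points in an invariant section are images of fixed points.

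\begin{lemma}\label{fix}
Let $H$ be a finite $p'$-group acting on $\Gamma$, and suppose that the exponent of $C_\Gamma(H)$ divides $e$. Then $(\mathrm{ad}\,x)^e=0$ for every $H$-fixed $x\in D_i/D_{i+1}$. Moreover, every $H$-fixed element of $K\otimes DL(\Gamma)$ is $p$-nilpotent.
\end{lemma}

\begin{proof}
Such an $x$ is the image of an element of $C_\Gamma(H)$, which gives the first claim. By the solution of the restricted Burnside problem \cite{Z1,Z2}, $C_\Gamma(H)$ is locally finite. So a fixed element of $K\otimes DL(\Gamma)$ lies in the $K$-span of the subspaces $(Q\cap D_i)D_{i+1}/D_{i+1}$ for some finite subgroup $Q$. This span is a finite-dimensional positively graded restricted subalgebra, so its elements are $p$-nilpotent.
\end{proof}

A Lie algebra graded by a finite abelian group with trivial zero component satisfies a polynomial identity \cite{BZ}. Hence Zelmanov's theorem \cite[Theorem 1.1]{Z3} has the following consequence.

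\begin{theorem}\label{zel}
Let $L$ be a finitely generated Lie algebra graded by a finite abelian group, with $L_0=0$. If all homogeneous elements of $L$ are ad-nilpotent, then $L$ is nilpotent.
\end{theorem}

If $L_p(\Gamma)$ is nilpotent, then $\Gamma$ is $p$-adic analytic by Lazard's theorem \cite{La}. It then has a torsion-free open characteristic subgroup \cite[Chapters 4 and 8]{DDMS}.

Fix a finite group $A$, a subgroup $V$, a set $\mathcal H$ of subgroups of $A$, and a number $e$. Call a group $G$ with an action of $A$ \emph{admissible} if $C_G(V)=1$ and the exponent of $C_G(H)$ divides $e$ for all $H\in\mathcal H$.

\begin{lemma}\label{red}
Let $p$ be a prime dividing neither $|V|$ nor the order of any member of $\mathcal H$. Suppose that
\begin{enumerate}
\item[(i)] every nonzero finite $\mathbb F_pA$-module $X$ with $C_X(V)=0$ satisfies $C_X(H)\ne0$ for some $H\in\mathcal H$;
\item[(ii)] $L_p(\Gamma)$ is nilpotent for every finitely generated admissible pro-$p$ group $\Gamma$.
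\end{enumerate}
Then the exponents of the finite admissible $p$-groups have a common bound. If $p\nmid e$, all these groups are trivial.
\end{lemma}

\begin{proof}
Apply (i) to the Frattini quotient. It shows that every nontrivial finitely generated admissible pro-$p$ group has a nontrivial element of order dividing $e$. This proves the last assertion.

Suppose that finite admissible $p$-groups $G_i$ contain elements $g_i$ of unbounded order. Let $\Gamma$ be the closed subgroup of $\prod G_i$ generated by the $A$-orbit of $(g_i)$. Then $\Gamma$ is infinite and admissible. By (ii) it has a nontrivial torsion-free open characteristic subgroup, contrary to the preceding paragraph.
\end{proof}

\section{Proof of Theorem \ref{main3}}

For each nonzero $\chi\in V^*$ choose a subgroup $\ker\chi$ as in (a) or a subgroup $\langle\alpha\rangle$ as in (b). Let $\mathcal H$ be the set of chosen subgroups. For a given $|A|$ there are only finitely many possibilities for these data.

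Since $C_G(V)=1$, the order of $G$ is coprime to $q$, and $G$ has a unique $V$-invariant Sylow $p$-subgroup for each $p$. As $V$ is normal, this subgroup is $A$-invariant and hence admissible. So it suffices to verify conditions (i) and (ii) of Lemma \ref{red} for every prime $p$ dividing $|G|$.

After choosing a primitive $q$th root of unity in $K$, we index the eigenspaces of $V$ by $V^*$. For (i), take an eigenvector $x\in K\otimes X$, with character $\chi\ne0$. In case (a) it is fixed by $\ker\chi$. In case (b) the sum of its $\langle\alpha\rangle$-orbit is a nonzero fixed point of $\alpha$.

For (ii), put $D=K\otimes DL(\Gamma)=\bigoplus_{\chi}D_\chi$. Here $D_0=0$, and $x^{[p]}\in D_{p\chi}$ for $x\in D_\chi$. By Theorem \ref{zel}, applied to $K\otimes L_p(\Gamma)$, it is enough to show that every element of each $D_\chi$ is $p$-nilpotent. In case (a) this follows from Lemma \ref{fix}.

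So let $\chi$ and $\alpha$ be as in (b). Let $F$ be the subgroup of $V^*$ generated by the orbit of $\chi$, and put $L=\bigoplus_{\psi\in F}D_\psi$. This is the centralizer in $D$ of an $\alpha$-invariant subgroup of $V$. Thus $L$ is an $\alpha$-invariant restricted subalgebra, and each $L^{(k)}$ is spanned by its intersections with the $D_i/D_{i+1}$. By Lemma \ref{fix}, the automorphism $\alpha$ is $e$-nil on $L$. Proposition \ref{lie} gives $k$ such that the $F$-homogeneous elements of $L^{(k)}$ are locally ad-nilpotent on $L$. (If $|F|=q$, we enlarge $F$ by adding zero components.)

Call an $F$-graded $\alpha$-invariant subalgebra $M$ of $L$ \emph{good} if all elements of $M_\psi$ are $p$-nilpotent for every $\psi\in\langle\chi\rangle$.

\emph{Claim. If $M'$ is good, then $M$ is good.}
Let $I$ be the restricted subalgebra generated by $M'$. It is spanned by the elements $w^{[p^s]}$ with $w\in M'$ homogeneous, so it is graded. Take $y\in M_\psi$, where $0\ne\psi\in\langle\chi\rangle$. The element $a=\sum_{\beta\in\langle\alpha\rangle}y^\beta$ is $p$-nilpotent by Lemma \ref{fix}. For large $s$, Jacobson's formula gives
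$$0=a^{[p^s]}\equiv\sum_{\beta\in\langle\alpha\rangle}(y^{[p^s]})^\beta\pmod I.$$
The orbit of $\chi$ has length $|\alpha|$, so the summands have distinct degrees. Therefore $y^{[p^s]}\in I$.

It follows that $y^{[p^s]}$ is a linear combination of $p$-power iterates of finitely many homogeneous elements of $M'$ with degrees in $\langle\chi\rangle$. By Higman's theorem these elements generate a finite-dimensional Lie subalgebra. Its homogeneous elements are $p$-nilpotent, since $M'$ is good. In the restricted enveloping algebra they generate a finite-dimensional associative algebra, which is nilpotent by Jacobson's theorem on weakly closed sets. This algebra contains $y^{[p^s]}$, so $y$ is $p$-nilpotent. The claim is proved.

Now let $y\in L^{(k)}$ be homogeneous of degree in $\langle\chi\rangle$. For large $s$ the element $w=y^{[p^s]}$ commutes with the whole $\langle\alpha\rangle$-orbit of $y$. So the orbit of $w$ spans an abelian subalgebra, which is good by the claim. Hence $y$ is $p$-nilpotent, and $L^{(k)}$ is good. Applying the claim $k$ more times, we conclude that $L$ is good. This proves the theorem. \qed

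\section{Main results}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $V$ be a $q$-group and $0\ne\chi\in V^*$. If some conjugate of $\alpha$ moves $\chi$, then $\chi$ satisfies condition (b) of Theorem \ref{main3}.

Suppose that all conjugates of $\alpha$ fix $\chi$. Then they all normalize $Q=C_G(\ker\chi)$. The group $V/\ker\chi$, of order $q$, acts on $Q$ fixed-point-freely. By the theorems of Thompson \cite{T} and Higman \cite{H}, $Q$ is nilpotent of class at most some $h=h(q)$.

Let $X$ be a lower central factor of $Q$ and $\beta$ a conjugate of $\alpha$. Then $(xx^\beta)^e=1$ for all $x\in X$, so $\beta$ inverts $X^e$. Hence $[A,\alpha]$ centralizes $X^e$. If $V\le[A,\alpha]$, then $X^e\le C_X(V)=1$. If $\alpha\in[A,\alpha]$, then $\alpha$ both inverts and centralizes the group $X^e$ of odd order, and again $X^e=1$. Thus the exponent of $Q$ divides $e^h$, and Theorem \ref{main3} applies with $e^h$ in place of $e$.
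\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
As the action is coprime, $G$ has $A$-invariant Sylow subgroups. We apply Lemma \ref{red} with $\mathcal H=\{\langle\alpha\rangle\}$ and $p\nmid|A|$. Representations of $A$ in characteristic $p$ lift to characteristic zero with the same dimensions of fixed subspaces, so (i) holds. By complete reducibility, every module $X$ as in (i) is spanned by fixed points of conjugates of $\alpha$.

Let $\Gamma$ be as in (ii), and put $L=K\otimes L_p(\Gamma)$. By the last remark and Lemma \ref{fix}, every $L^{(i)}$ is spanned by ad-nilpotent elements.

Suppose that $M=L^{(i)}$ is finitely generated. Then $M'/M''$ is a finitely generated module over the finite-dimensional abelian Lie algebra $M/M'$, which has a basis acting nilpotently. So $M'/M''$ is finite-dimensional. Since $M'$ is positively graded, it is finitely generated. By induction, every $L^{(i)}$ is finitely generated and has finite codimension in $L$.

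The algebra $L$ is graded by $V^*$ with $L_0=0$, and $\alpha$ is $e$-nil by Lemma \ref{fix}. Take $k$ as in Proposition \ref{lie}. A locally ad-nilpotent element $y$ of the finitely generated algebra $L$ is ad-nilpotent, because $(\mathrm{ad}\,y)^{p^s}$ is a derivation. By Theorem \ref{zel}, $L^{(k)}$ is nilpotent and therefore finite-dimensional. So $L$ is finite-dimensional and positively graded, and hence nilpotent. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{frob}]
Let $H=\langle\alpha\rangle$. Every nonzero element of $F^*$ has an $H$-orbit of length $|H|$. If $|H|\in\{3,4,6\}$, then $\alpha$ satisfies on $F^*$ the corresponding cyclotomic polynomial, which is quadratic. So in all cases each orbit generates a group of order at most $q^2$, and Theorem \ref{main3} applies.
\end{proof}

We finish by showing that the conditions on $(A,V,\alpha)$ are necessary. Suppose that some irreducible complex representation of $A$ has no nonzero vectors fixed by $V$ or by $\alpha$. A multiple of the sum of its Galois conjugates is afforded by a $\mathbb ZA$-lattice $\Lambda$. For an odd prime $p\nmid|A|$, the group $G=\Lambda/p^s\Lambda$ has exponent $p^s$, while $C_G(V)=C_G(\alpha)=1$. This deals with Theorem \ref{main2}.

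In the setting of Theorem \ref{main1}, suppose that $[A,\alpha]$ contains neither $V$ nor $\alpha$. In $A/[A,\alpha]$ the image of $\langle\alpha\rangle$ is central of order $2$. Inducing its nontrivial character gives a faithful representation of this quotient in which $\alpha$ acts as $-1$. Some irreducible constituent is nontrivial on $V$, and it has no nonzero $V$-fixed vectors because $V$ is normal. So the same construction applies.

Finally, coprimeness cannot be omitted from Theorem \ref{main2} or Corollary \ref{frob}. Let $G$ be the kernel of $SL_2(\mathbb F_3[t]/(t^n))\to SL_2(\mathbb F_3)$, and let $A_4\cong PSL_2(3)$ act on $G$ by conjugation. The quaternion subgroup of $SL_2(3)$ spans the full matrix algebra, so the four-subgroup acts fixed-point-freely. The centralizer of an element of order $3$ is conjugate to a group of unitriangular matrices and has exponent dividing $3$. However, the matrix $\mathrm{diag}(1+t,(1+t)^{-1})\in G$ has order at least $n$.

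\end{document}
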